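\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\av}[1]{\langle #1\rangle_I}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[Average radial integrability with arbitrary weights]{The Bergman projection on average radial integrability and tent spaces with arbitrary weights}
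\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $1<p,q<\infty$ we characterize the weights $w$, not assumed to be radial or regular, for which the Bergman projection is bounded on the average radial integrability space $L^q_p(w)$ or on the tent space $T^q_p(w)$. The same conditions characterize the natural duality of the analytic subspaces. If $p\neq q$, the B\'ekoll\'e--Bonami condition on Carleson boxes is not sufficient. For tent spaces, what is missing is an explicit Carleson packing condition. For $L^q_p(w)$ a third condition, inside the Whitney boxes, is also needed, and we show that it encodes the boundedness of a general nonnegative triangular matrix. Nevertheless, the box condition alone characterizes boundedness on $L^q_p(w)$ for all $q$ in an open interval containing $p$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In 1964, Zaharjuta and Judovi\v c \cite{ZJ} proved that the Bergman projection is bounded on $L^p(\D)$ for $1<p<\infty$, and in this way identified the dual of the Bergman space $A^p$. The weighted form of their theorem came in 1978, with the work of B\'ekoll\'e and Bonami \cite{BB,Be}. The projection is bounded on $L^p(w\,dA)$ exactly when $w$ satisfies a Muckenhoupt condition on Carleson boxes, and no symmetry or smoothness is asked of $w$.

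Less is known when the radial and the angular variables are integrated with different exponents. Aguilar-Hern\'andez, Contreras and Rodr\'iguez-Piazza \cite[Theorem 4.3 and Corollary 4.8]{ACP} showed that the projection is bounded on $L^q(\T,L^p[0,1])$ for $1<p,q<\infty$, and deduced that the dual of the analytic subspace $RM(p,q)$ is $RM(p',q')$; see also Ortega and F\`abrega \cite{OF}. The work closest to ours is that of Aguilar-Hern\'andez, Mas, Pel\'aez and R\"atty\"a \cite[Theorem 1.9]{AMPR}. They treated the projections $P_\gamma$ on the weighted spaces $L^q_p(w)$ and on the tent spaces $T^q_p(w)$ for \emph{radial} $w$. The answer there is the B\'ekoll\'e--Bonami condition, for both families and for every $q$. When $p=q$, projections induced by general radial weights have recently been understood as well, by Li and Wang \cite{LW} and by R\"atty\"a and Wang \cite{RW}. For $p\ne q$ we know of no characterization that allows non-radial weights.

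This paper removes all hypotheses on the weight. Let $X$ be $L^q_p(w)$ or $T^q_p(w)$ and let $X'$ be its associate space. The natural candidate for a characterization is
\begin{equation}\label{intro}
\|\chi_S\|_X\,\|\chi_S\|_{X'}\le C A_\gamma(S)\qquad\text{for all Carleson boxes }S,
\end{equation}
which is the right answer when $p=q$ and when $w$ is radial. We will see that it is the wrong answer in general whenever $p\ne q$, and we determine what has to be added.

In Section 2 we define the spaces and three conditions on the weight (Definition \ref{conditions}). Condition (B) is \eqref{intro}. Condition (C) allows the classical B\'ekoll\'e--Bonami averages to be large, or even infinite, but asks that the errors form a Carleson sequence. Condition (W) controls the angular oscillation of $w$ inside the Whitney boxes. Section 3 contains the core of the argument, a description of the weights for which the Hardy operator of the dyadic tree is bounded on a discrete tent space (Theorem \ref{tree}).

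Our main result is Theorem \ref{main}, in Section 4. It says that $P_\gamma$ is bounded on $X$ if and only if (B), (C) and (W) hold, and by Corollary \ref{duality} this is also equivalent to the duality of the analytic subspaces. Condition (W) is automatic for tent spaces, and for $L^q_p(w)$ when $w$ is radial or has bounded hyperbolic oscillation. In these cases the criterion is completely explicit. For an arbitrary weight, (B) alone characterizes boundedness on $L^q_p(w)$ for all $q$ in an open interval containing $p$ (Corollary \ref{range}). Theorem \ref{negative} shows that neither (C) nor (W) can be omitted, and that the two families of spaces no longer behave alike. We stress that (W) is a norm inequality and not a numerical condition on boxes. The same theorem explains why: deciding (W) is at least as hard as deciding whether a nonnegative triangular matrix is bounded on a sequence space $\ell^s$.

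Several ingredients are borrowed. The dyadic model of the kernel is that of Pott and Reguera \cite{PR}. We obtain necessary conditions from a square function, as Rutsky \cite{Ru} and Nieraeth \cite{Ni} do for singular integrals on Banach function spaces; in that setting it is known that a condition on single cubes need not suffice. The reverse H\"older cases of Lemma \ref{embedding} are known (compare \cite{FR}), and its estimate for the good parts is a form of Burkholder's inequality for concave functions \cite{Bu}. The self-improvement used in Section 3 for $s>1$ is in the spirit of \cite{APR}. The shape of (C) was suggested by the estimates for sums of independent random variables in \cite{JS}, and our first counterexample is built on Kahane's doubling measure \cite{Ka}.

We write $a\lesssim b$ if $a\le Cb$ with a constant that does not depend on the functions, sequences and arcs under consideration, and $a\asymp b$ if $a\lesssim b\lesssim a$.

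\section{Definition and first properties}

We fix $1<p,q<\infty$ and $\gamma>-1$, denote conjugate exponents by $p',q'$, and put
$$s=q/p,\qquad s^*=q'/p'.$$
Either $s=s^*=1$, or one of these numbers is smaller than $1$ and the other is larger. The circle $\T$ carries the normalized length $d\xi$. We write $|E|$ for the measure of $E\subset\T$, $\|\cdot\|_t$ for the quasinorm of $L^t(\T)$, and $\av{h}$ for the mean of $h$ over an arc $I$. On the disc, $dA=2r\,dr\,d\xi$, $v(z)=(\gamma+1)(1-|z|^2)^\gamma$ and $dA_\gamma=v\,dA$.

\subsection{The spaces}

\begin{definition}
A \emph{weight} is a measurable function $w:\D\to(0,\infty)$. The spaces $L^q_p(w)$ and $T^q_p(w)$ consist of the measurable functions for which, respectively,
\begin{align*}
\|f\|_{L^q_p(w)}&=\bigg(\int_\T\Big(\int_0^1|f(r\xi)|^pw(r\xi)\,2r\,dr\Big)^{q/p}d\xi\bigg)^{1/q},\\
\|f\|_{T^q_p(w)}&=\bigg(\int_\T\Big(\int_{|z-\xi|<2(1-|z|)}|f(z)|^pw(z)\,\frac{dA(z)}{1-|z|}\Big)^{q/p}d\xi\bigg)^{1/q}
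\end{align*}
is finite. The \emph{dual weight} is $\sigma=v^{p'}w^{1-p'}$, so that $w^{1/p}\sigma^{1/p'}=v$.
\end{definition}

From now on $X$ is $L^q_p(w)$ or $T^q_p(w)$, and $X'$ is $L^{q'}_{p'}(\sigma)$ or $T^{q'}_{p'}(\sigma)$ accordingly. The subspaces of analytic functions are $AX$ and $AX'$. The setting is symmetric under the exchange of $(p,q,w)$ and $(p',q',\sigma)$. For $w(z)=1/(2|z|)$ we have $L^q_p(w)=L^q(\T,L^p[0,1])$, whose analytic subspace is $RM(p,q)$.

The Carleson box and the Whitney box of an arc $I$ are
$$S(I)=\{r\xi:\xi\in I,\ 0<1-r\le|I|\},\qquad W(I)=\{r\xi:\xi\in I,\ |I|/2<1-r\le|I|\}.$$
Both have $A_\gamma$-measure comparable to $|I|^{2+\gamma}$. A \emph{grid} $\cD$ is a rotation of the standard system $\cD_1$ of dyadic arcs, $\T$ included. The boxes $W(I)$, $I\in\cD$, partition $\D$. Let $\cD_2$ be the rotation of $\cD_1$ by a third of a turn. By \cite{Mei},
\begin{equation}\label{third}
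\text{every arc $I$ lies in some $J\in\cD_1\cup\cD_2$ with $|J|\le6|I|$.}
\end{equation}
Sequences are indexed by a grid and have nonnegative terms. We identify a sequence $\lambda$ with the function $\sum_I\lambda_I\chi_{W(I)}$.

Let $M$ be the Hardy--Littlewood maximal operator on $\T$. The Fefferman--Stein inequality \cite{FS} says that $\|(\sum_k(Mh_k)^t)^{1/t}\|_u\lesssim\|(\sum_k|h_k|^t)^{1/t}\|_u$ for $1<t,u<\infty$. It has two standard consequences (see \cite{FJ}).

\begin{lemma}\label{FSlemma}
\begin{enumerate}
\item Let $0<u<\infty$. If each $E_I$ lies in a fixed concentric dilate of $I$ and $|E_I|\gtrsim|I|$, then $\|\sum_I\mu_I\chi_{E_I}\|_u\asymp\|\sum_I\mu_I\chi_I\|_u$.
\item $\|(\sum_Ia_I^p\chi_I)^{1/p}\|_q\asymp\sup\big\{\sum_Ia_Ib_I|I|:\ \|(\sum_Ib_I^{p'}\chi_I)^{1/p'}\|_{q'}\le1\big\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), take $t>\max\{1,1/u\}$, note that $\chi_{E_I}\lesssim(M\chi_I)^t$ and $\chi_I\lesssim(M\chi_{E_I})^t$, and apply the inequality in $L^{ut}(\ell^t)$. In (2), the bound $\gtrsim$ is H\"older's inequality. The left side is the supremum of $\sum_Ia_I\av{h_I}|I|$ over the nonnegative $(h_I)$ in the unit ball of $L^{q'}(\ell^{p'})$. Since $\av{h_I}\chi_I\le Mh_I$, the bound $\lesssim$ follows.
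\end{proof}

The next facts are also standard; see \cite{BP,CMS}.

\begin{proposition}\label{basic}
For every grid,
\begin{equation}\label{tentdyadic}
\|f\|_{T^q_p(w)}^p\asymp\Big\|\sum_I\frac{\chi_I}{|I|}\int_{W(I)}|f|^pw\,dA\Big\|_s.
\end{equation}
For both choices of $X$ we have $\|f\|_X\asymp\sup_{\|g\|_{X'}\le1}\int_\D|fg|\,dA_\gamma$, and every bounded functional on $X$ has the form $f\mapsto\int_\D f\overline g\,dA_\gamma$ with $g\in X'$.
\end{proposition}

\begin{proof}
Let $c_I=|I|^{-1}\int_{W(I)}|f|^pw\,dA$. The contribution of $W(I)$ to the inner integral in the tent norm is a function of $\xi$ which is supported in a fixed dilate of $I$, is $\lesssim c_I$, and has integral $\asymp c_I|I|$. It is therefore $\gtrsim c_I$ on a set of measure $\gtrsim|I|$, and Lemma \ref{FSlemma}(1) gives \eqref{tentdyadic}. The duality formula is \cite{BP} for $L^q_p(w)$. For $T^q_p(w)$ it follows from \eqref{tentdyadic}, Lemma \ref{FSlemma}(2) and the duality of $L^p$ and $L^{p'}$ on each $W(I)$. The norm of $X$ is absolutely continuous by dominated convergence, so every functional is given by a function.
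\end{proof}

\subsection{Conditions on the weight}

For $I$ in a grid we define a function $w_I$ on $\T$ by
$$w_I(\xi)=\chi_I(\xi)\int_{1-|I|}^{1-|I|/2}w(r\xi)\,2r\,dr\ \text{ if }X=L^q_p(w),\qquad w_I=\frac{\chi_I}{|I|}\int_{W(I)}w\,dA\ \text{ if }X=T^q_p(w).$$
We define $\sigma_I$ in the same way. In both cases
\begin{equation}\label{seqnorm}
\|\lambda\|_X^p\asymp\Big\|\sum_I\lambda_I^pw_I\Big\|_s,\qquad\|\lambda\|_{X'}^{p'}\asymp\Big\|\sum_I\lambda_I^{p'}\sigma_I\Big\|_{s^*}.
\end{equation}
Put $d_I=\av{w_I^s}^{1/s}$ and $d^*_I=\av{\sigma_I^{s^*}}^{1/s^*}$. When these numbers are finite, as they are under condition (B) below, let
\begin{equation}\label{VI}
V_I=\frac1{d_I}\sum_{K\subset I}d_K\chi_K,\qquad V^*_I=\frac1{d^*_I}\sum_{K\subset I}d^*_K\chi_K,
\end{equation}
where $K$ runs over the grid and may equal $I$. A sequence $\tau$ is \emph{Carleson} if $\sum_{I\subset J}\tau_I|I|\le C|J|$ for all $J$ in the grid.

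\begin{definition}\label{packing}
Let $0<u<1$, and for each $I$ let $h_I\ge0$ be a function supported in $I$. The family $\{h_I\}$ satisfies the \emph{$u$-packing condition} if $h_I=g_I+b_I$ with $g_I,b_I\ge0$, where $\sup_I\av{g_I}<\infty$ and $\{\av{b_I^u}^{1/(1-u)}\}$ is a Carleson sequence.
\end{definition}

\begin{remark}\label{explicit}
No search for the decomposition is needed. Let $\Phi_\tau(x)=\min\{x,\tau^{u-1}x^u\}$ for $\tau>0$, and $\Phi_0(x)=x$. If $\av{\Phi_{\tau_I}(h_I)}\le L$, then cutting $h_I$ at height $1/\tau_I$, that is, taking $b_I=h_I\chi_{\{\tau_Ih_I>1\}}$, gives
\begin{equation}\label{cut}
\av{g_I}\le L,\qquad\av{b_I^u}\le L\tau_I^{1-u}.
\end{equation}
Conversely, given a decomposition, the choice $\tau_I=\av{b_I^u}^{1/(1-u)}$ gives $\av{\Phi_{\tau_I}(h_I)}\le\av{g_I}+1$, because $\Phi_\tau$ is subadditive. So the packing condition says that, for some $L$, the numbers
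$$\tau_I=\inf\{\tau\ge0:\av{\Phi_\tau(h_I)}\le L\}$$
form a Carleson sequence. It depends only on the distribution functions of the $h_I$.
\end{remark}

\begin{definition}\label{conditions}
We consider the following conditions on $X$. The last two are required on each of the grids $\cD_1$ and $\cD_2$.
\begin{itemize}
\item[(B)] $\|\chi_{S(I)}\|_X\|\chi_{S(I)}\|_{X'}\lesssim A_\gamma(S(I))$ for all arcs $I$.
\item[(C)] If $q<p$, the family $\{V_I\}$ satisfies the $s$-packing condition. If $q>p$, the family $\{V_I^*\}$ satisfies the $s^*$-packing condition. Nothing is required if $q=p$.
\item[(W)] For all sequences $\mu$,
$$\Big\|\sum_I\mu_Iw_I\Big\|_s\lesssim\Big\|\sum_I\mu_Id_I\chi_I\Big\|_s\quad\text{and}\quad\Big\|\sum_I\mu_I\sigma_I\Big\|_{s^*}\lesssim\Big\|\sum_I\mu_Id^*_I\chi_I\Big\|_{s^*}.$$
\end{itemize}
\end{definition}

When $p=q$, (W) holds by Fubini's theorem and (B) is the classical B\'ekoll\'e--Bonami condition.

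\begin{lemma}\label{box}
For all $a,b>0$,
\begin{equation}\label{lower}
w_I^{1/p}\sigma_I^{1/p'}\gtrsim|I|^{1+\gamma}\ \text{ on }I,\qquad\av{w_I^a}^{1/(ap)}\av{\sigma_I^b}^{1/(bp')}\gtrsim|I|^{1+\gamma}.
\end{equation}
Condition {\rm(B)} holds if and only if, for $I\in\cD_1\cup\cD_2$,
\begin{gather}
d_I^{1/p}(d_I^*)^{1/p'}\asymp|I|^{1+\gamma},\label{local}\\
\|\chi_{S(I)}\|_X\lesssim\|\chi_{W(I)}\|_X\quad\text{and}\quad\|\chi_{S(I)}\|_{X'}\lesssim\|\chi_{W(I)}\|_{X'}.\label{tail}
\end{gather}
\end{lemma}

\begin{proof}
The first estimate in \eqref{lower} is H\"older's inequality. The second follows by evaluating the first at a point of $I$ where $w_I^a\le4\av{w_I^a}$ and $\sigma_I^b\le4\av{\sigma_I^b}$. By \eqref{seqnorm} and \eqref{lower},
$$\|\chi_{W(I)}\|_X\|\chi_{W(I)}\|_{X'}\asymp d_I^{1/p}(d_I^*)^{1/p'}|I|\gtrsim|I|^{2+\gamma}.$$
Since $W(I)\subset S(I)$, the inequality in (B) for $I\in\cD_1\cup\cD_2$ is equivalent to \eqref{local} and \eqref{tail} together. It extends to all arcs by \eqref{third}.
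\end{proof}

We shall often know that
\begin{equation}\label{equiv}
\|\lambda\|_X^p\asymp\Big\|\sum_I\lambda_I^pd_I\chi_I\Big\|_s,\qquad\|\lambda\|_{X'}^{p'}\asymp\Big\|\sum_I\lambda_I^{p'}d_I^*\chi_I\Big\|_{s^*}.
\end{equation}
As $\chi_{S(I)}=\sum_{K\subset I}\chi_{W(K)}$, condition \eqref{tail} then becomes
\begin{equation}\label{means}
\sup_I\av{V_I^s}<\infty,\qquad\sup_I\av{(V_I^*)^{s^*}}<\infty.
\end{equation}

\subsection{First examples}

Both (W) and \eqref{equiv} are immediate when $w_I\asymp d_I\chi_I$ and $\sigma_I\asymp d_I^*\chi_I$. This is always so for tent spaces. It is also so when $w$ is radial, and when $w$ has \emph{bounded hyperbolic oscillation}, that is, when it is uniformly comparable to a constant on each Whitney box. In the last case \eqref{local} is automatic too.

\begin{example}\label{radial}
If $w$ is radial, then $V_I$ and $V_I^*$ are constant on $I$ and do not depend on $q$. Hence (B) does not depend on $q$ or on the choice of $X$, and it implies (C) with $b_I=0$.
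\end{example}

\begin{example}\label{power}
Let $\gamma=0$ and $w(z)=|1-z|^a$. The three conditions hold if and only if
$$-\frac1p-\frac1q<\frac ap<\frac1{p'}+\frac1{q'}.$$
In particular, for $q<p$ they do not even force $w$ to be integrable.
\end{example}

\begin{proof}
The weight has bounded hyperbolic oscillation, and $d_K\asymp|K|(|K|+|1-\xi|)^a$ for $\xi\in K$. If $\operatorname{dist}(I,1)\ge|I|$, then $V_I\asymp\chi_I$. Otherwise, with $x=|1-\xi|/|I|$, we have $V_I(\xi)\asymp\sum_{j\ge0}2^{-j}(2^{-j}+x)^a$ on $I$. This is comparable to $1$, to $1+|\log x|$ or to $x^{1+a}$ according as $a>-1$, $a=-1$ or $a<-1$. So the first half of \eqref{means} means $(1+a)s>-1$, and the second half is symmetric. Each generation contains a bounded number of arcs with $\operatorname{dist}(I,1)<|I|$. Thus (C) follows from \eqref{means} by taking $g_I=0$ for these arcs and $b_I=0$ for the others.
\end{proof}

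\section{The Hardy operator on the dyadic tree}

In this section $s$ is any number in $(0,\infty)$, $\cD$ is a grid, $d$ is any sequence of positive numbers, and $V_I$ is given by \eqref{VI}. We write
$$\|\lambda\|_{s,d}=\Big\|\sum_I\lambda_Id_I\chi_I\Big\|_s.$$
Let $(U\lambda)_I$ be the value of $\lambda$ at the parent of $I$, with $(U\lambda)_\T=0$. For $0<t<\infty$ put
$$(H_t\lambda)_I=\Big(\sum_{J\supset I}\lambda_J^t\Big)^{1/t},\qquad\text{that is,}\qquad H_t\lambda=\Big(\sum_{j\ge0}(U^j\lambda)^t\Big)^{1/t}.$$

\begin{theorem}\label{tree}
The following are equivalent.
\begin{enumerate}[\rm(a)]
\item $\|H_t\lambda\|_{s,d}\lesssim\|\lambda\|_{s,d}$ for some $t\in(0,\infty)$.
\item $\|H_t\lambda\|_{s,d}\lesssim\|\lambda\|_{s,d}$ for every $t\in(0,\infty)$.
\item There are $C>0$ and $0<\kappa<1$ such that $\|U^j\lambda\|_{s,d}\le C\kappa^j\|\lambda\|_{s,d}$ for all $j\ge0$.
\item If $s\ge1$, then $\sup_I\av{V_I^s}<\infty$. If $s<1$, then $\{V_I\}$ satisfies the $s$-packing condition.
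\end{enumerate}
\end{theorem}

The sufficiency of (d) rests on an embedding that holds for general families.

\begin{lemma}\label{embedding}
Let $h_I\ge0$ be supported in $I$, and assume one of the following.
\begin{enumerate}
\item $s>1$ and $\sup_I\av{h_I^t}<\infty$ for some $t>s$.
\item $s=1$ and $\sup_I\av{h_I}<\infty$.
\item $s<1$ and $\{h_I\}$ satisfies the $s$-packing condition.
\end{enumerate}
Then $\|\sum_I\mu_Ih_I\|_s\lesssim\|\sum_I\mu_I\chi_I\|_s$ for all sequences $\mu$.
\end{lemma}

\begin{proof}
We may assume that $\mu$ is finitely supported, and we sum only over its support. Let $F=\sum_I\mu_I\chi_I$. Case (2) is Fubini's theorem. In case (1), H\"older's inequality gives $\int h_I\varphi\lesssim\int_I(M\varphi^{t'})^{1/t'}$ for $\varphi\ge0$. Since $t'<s'$,
$$\int_\T\varphi\sum_I\mu_Ih_I\lesssim\int_\T F\,(M\varphi^{t'})^{1/t'}\lesssim\|F\|_s\|\varphi\|_{s'}.$$

In case (3) write $h_I=g_I+b_I$, $\tau_I=\av{b_I^s}^{1/(1-s)}$ and $F_I=\sum_{J\supset I}\mu_J$. Then $F_I\le F$ on $I$. Comparing a sum with $\int_0^Fx^{s-1}dx$ gives $\sum_I\mu_IF_I^{s-1}\chi_I\le F^s/s$. The arcs with $F_I>x$ lie in $\{F>x\}$, so the Carleson condition gives $\sum_{F_I>x}\tau_I|I|\lesssim|\{F>x\}|$. Integrating these two inequalities, in $\xi$ and in $x$ respectively, we obtain
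\begin{equation}\label{two}
\sum_I\mu_IF_I^{s-1}|I|\lesssim\int_\T F^s,\qquad\sum_I\tau_IF_I^s|I|\lesssim\int_\T F^s.
\end{equation}
For the good parts, $\sum_I\mu_Ig_I\le F^{1-s}\sum_I\mu_IF_I^{s-1}g_I$. By H\"older's inequality and \eqref{two},
$$\int_\T\Big(\sum_I\mu_Ig_I\Big)^s\le\Big(\int_\T F^s\Big)^{1-s}\Big(\sum_I\mu_IF_I^{s-1}\av{g_I}|I|\Big)^s\lesssim\int_\T F^s.$$
For the bad parts we use the subadditivity of $x^s$, and again H\"older's inequality and \eqref{two}:
$$\int_\T\Big(\sum_I\mu_Ib_I\Big)^s\le\sum_I\mu_I^s\tau_I^{1-s}|I|\le\Big(\sum_I\mu_IF_I^{s-1}|I|\Big)^s\Big(\sum_I\tau_IF_I^s|I|\Big)^{1-s}\lesssim\int_\T F^s.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{tree}]
Let $G_{I,j}=d_I^{-1}\sum_Kd_K\chi_K$, where $K$ runs over the arcs in $I$ with $|K|=2^{-j}|I|$. Then $V_I=\sum_{j\ge0}G_{I,j}$. With $\mu_I=\lambda_Id_I$ we have
\begin{equation}\label{ident}
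\|U^j\lambda\|_{s,d}=\Big\|\sum_I\mu_IG_{I,j}\Big\|_s,\qquad\|H_1\lambda\|_{s,d}=\Big\|\sum_I\mu_IV_I\Big\|_s.
\end{equation}

\medskip\noindent{\bf Step 1.} Statements (a), (b) and (c) are equivalent.

Assume (a), with constant $C$. The $(n+1)$-st iterate of $H_t$ satisfies
$$(H_t^{n+1}\lambda)^t=\sum_{j\ge0}\binom{j+n}{n}(U^j\lambda)^t.$$
Since $\binom{j+n}{n}\ge(j/n)^n$, we get $\|U^j\lambda\|_{s,d}\le C^{n+1}(n/j)^{n/t}\|\lambda\|_{s,d}$ for $j,n\ge1$. For $n=\lfloor j/(2C)^t\rfloor$ this gives $\|U^j\lambda\|_{s,d}\le C2^{-n}\|\lambda\|_{s,d}$, which is also true if $n=0$. This is (c). If (c) holds, then (b) follows from the pointwise bound $H_t\lambda\lesssim\sum_j\kappa^{-j/2}U^j\lambda$ and the subadditivity of $\|\cdot\|_{s,d}^{\min\{1,s\}}$.

\medskip\noindent{\bf Step 2.} Statement (d) implies (a).

For $s\le1$ this is \eqref{ident} and Lemma \ref{embedding}. Let $s>1$ and $C_0=\sup_I\av{V_I^s}$. Fix $I$ and put $a_j=\av{G_{I,j}^s}$. The function $\sum_{i\ge j}G_{I,i}$ equals $(d_K/d_I)V_K$ on each $K\subset I$ with $|K|=2^{-j}|I|$. Hence
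$$\sum_{i\ge j}a_i\le\Big\langle\Big(\sum_{i\ge j}G_{I,i}\Big)^s\Big\rangle_I\le C_0a_j,$$
and so $a_j\le C_0(1-1/C_0)^j$. Moreover $d_K^s\le2C_0d_J^s$ whenever $K$ is a child of $J$, so that $G_{I,j}^s\le(2C_0)^j$. It follows that
$$\av{G_{I,j}^{s(1+\varepsilon)}}\le C_0\big((1-1/C_0)(2C_0)^\varepsilon\big)^j.$$
For small $\varepsilon>0$ this decays geometrically, and Minkowski's inequality gives $\sup_I\av{V_I^{s(1+\varepsilon)}}<\infty$. Now Lemma \ref{embedding}(1) applies.

\medskip
If $s\ge1$, then (b) implies (d) by taking in \eqref{ident} a sequence with one nonzero term. It remains to prove that (c) implies (d) when $s<1$. Let $\kappa_j=C\kappa^j$, let $\Phi_\tau$ be as in Remark \ref{explicit} with $u=s$, and set
$$\Lambda=16^{1/s},\qquad L=4(\Lambda+2).$$
For $j\ge1$ let $\tau^{(j)}_I$ be the least $\tau\ge0$ such that $\av{\Phi_\tau(G_{I,j}/\kappa_j)}\le L$.

\medskip\noindent{\bf Step 3.} For every $J\in\cD$ we have $\sum_{I\subset J}\tau_I^{(j)}|I|\le j|J|$.

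Fix $j$ and write $G_I=G_{I,j}/\kappa_j$ and $\tau_I=\tau_I^{(j)}$. By (c) and \eqref{ident},
\begin{equation}\label{norm1}
\Big\|\sum_I\mu_IG_I\Big\|_s\le\Big\|\sum_I\mu_I\chi_I\Big\|_s.
\end{equation}
In particular $\av{\Phi_1(G_I)}\le\av{G_I^s}\le1$, so $\tau_I\le1$. If $\tau_I>0$, then $\av{\Phi_{\tau_I}(G_I)}=L$ by continuity. As $\Phi_1(\tau x)=\tau\Phi_\tau(x)$, in all cases
\begin{equation}\label{critical}
\av{\Phi_1(\tau_IG_I)}=L\tau_I.
\end{equation}
Let $\cL$ be the family of arcs whose generation lies in a given residue class modulo $j$. It suffices to show that $\sum_{I\in\cL,\,I\subset J}\tau_I|I|\le|J|$. The family $\cL$ has the property that $G_K$ is constant on $I$ whenever $I,K\in\cL$ and $I\subsetneq K$.

Define
$$\cF=\Big\{I\in\cL:\ I\subset J,\ \sum_{K\in\cL,\ I\subsetneq K\subset J}\tau_K<1\Big\},\qquad F=\sum_{I\in\cF}\tau_I\chi_I,\qquad Y=\sum_{I\in\cF}\tau_IG_I.$$
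Then $F\le2\chi_J$, and \eqref{norm1} gives $\int Y^s\le2|J|$. For $I\in\cF$ the function $\sum_{K\in\cF,\,K\supsetneq I}\tau_KG_K$ is constant on $I$. Let $\cF'$ consist of the $I\in\cF$ for which this constant is at most $\Lambda$.

Consider finitely many arcs of $\cF'$ that contain a given point. At that point, the terms $\tau_IG_I$ of all but the smallest arc add up to at most $\Lambda$, and the remaining term is at most $Y$. Since $\Phi_1(x)=\min\{x,x^s\}$, we conclude that $\sum_{I\in\cF'}\Phi_1(\tau_IG_I)\le\Lambda+Y^s$ on $J$. By \eqref{critical},
$$\sum_{I\in\cF'}\tau_I|I|\le\frac{\Lambda+2}{L}|J|=\frac{|J|}4.$$
The arcs of $\cF\setminus\cF'$ lie in $\{Y>\Lambda\}$, a set of measure at most $2\Lambda^{-s}|J|=|J|/8$. As $F\le2$, they contribute at most $|J|/4$. Therefore
$$\sum_{I\in\cF}\tau_I|I|=\int_\T F\le\frac{|J|}2.$$
Let $J_k$ be the maximal arcs of $\cL\setminus\cF$ contained in $J$. We have $F\ge1$ on each of them, so $\sum_k|J_k|\le|J|/2$. Repeating the argument in each $J_k$, and so on, we obtain $\sum_{I\in\cL,\,I\subset J}\tau_I|I|\le|J|\sum_{n\ge1}2^{-n}=|J|$.

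\medskip\noindent{\bf Step 4.} The family $\{V_I\}$ satisfies the $s$-packing condition.

By \eqref{cut} we can write $G_{I,j}=g_{I,j}+b_{I,j}$ for $j\ge1$, with
$$\av{g_{I,j}}\le L\kappa_j,\qquad\av{b_{I,j}^s}\le L\kappa_j^s\big(\tau_I^{(j)}\big)^{1-s}.$$
Put $g_I=\chi_I+\sum_jg_{I,j}$ and $b_I=\sum_jb_{I,j}$. Then $V_I=g_I+b_I$, the means $\av{g_I}$ are bounded, and
$$\av{b_I^s}\le L\sum_j\kappa_j^s\big(\tau_I^{(j)}\big)^{1-s}\le L\Big(\sum_j\kappa_j^s\Big)^s\Big(\sum_j\kappa_j^s\tau_I^{(j)}\Big)^{1-s}.$$
By Step 3, the sequence $\sum_j\kappa_j^s\tau^{(j)}$ is Carleson with constant at most $\sum_jj\kappa_j^s<\infty$.
\end{proof}

\section{Bergman projection}

We return to $s=q/p$ and $s^*=q'/p'$. The Bergman projection and its positive version are
$$P_\gamma f(z)=\int_\D\frac{f(\zeta)}{(1-z\overline\zeta)^{2+\gamma}}\,dA_\gamma(\zeta),\qquad P^+_\gamma f(z)=\int_\D\frac{|f(\zeta)|}{|1-z\overline\zeta|^{2+\gamma}}\,dA_\gamma(\zeta).$$
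Recall that $P_\gamma f=f$ for analytic $f\in L^1(A_\gamma)$; see \cite{HKZ}. We say that $P_\gamma$ is bounded on $X$ if $X\subset L^1(A_\gamma)$ and $\|P_\gamma f\|_X\lesssim\|f\|_X$. It is then a projection onto $AX$.

\begin{theorem}\label{main}
Let $1<p,q<\infty$ and $\gamma>-1$, let $w$ be any weight, and let $X$ be $L^q_p(w)$ or $T^q_p(w)$. The following are equivalent.
\begin{enumerate}[\rm(a)]
\item $P_\gamma$ is bounded on $X$.
\item $P_\gamma^+$ is bounded on $X$.
\item $X$ satisfies {\rm(B)}, {\rm(C)} and {\rm(W)}.
\end{enumerate}
Condition {\rm(W)} may be omitted if $X=T^q_p(w)$, and also if $w$ is radial or has bounded hyperbolic oscillation.
\end{theorem}

The kernel of $P_\gamma^+$ is symmetric, so these statements hold for $X$ if and only if they hold for $X'$. For $p=q$ the theorem is that of B\'ekoll\'e and Bonami. By Example \ref{radial}, it contains the characterization of radial weights in \cite{AMPR}, and hence \cite[Theorem 4.3]{ACP}.

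The proof uses two lemmas. Given a grid and $f\ge0$, let $\cE f$ be the sequence
$$(\cE f)_I=\frac1{A_\gamma(W(I))}\int_{W(I)}f\,dA_\gamma.$$
Note that, as a function on the disc, $H_t\lambda=(\sum_I\lambda_I^t\chi_{S(I)})^{1/t}$.

\begin{lemma}\label{square}
Suppose that $\|P_\gamma f\|_X\lesssim\|f\|_X$ for all bounded $f\in X$ with compact support in $\D$. Then $\|H_2\cE f\|_X\lesssim\|f\|_X$ for all $f\ge0$ and every grid.
\end{lemma}

\begin{proof}
By monotone convergence we may take $f\in X$ bounded and compactly supported. Divide each $W(I)$ into at most $N(\varepsilon)$ pieces $Q$ of diameter at most $\varepsilon|I|$. For $\zeta,\zeta'\in Q$ and $z\in\D$,
$$\Big|\frac{1-z\overline\zeta}{1-z\overline{\zeta'}}-1\Big|\le\frac{|\zeta-\zeta'|}{1-|\zeta'|}\le2\varepsilon.$$
Choose $\varepsilon=\varepsilon(\gamma)$ so that the quotient of the kernels at $(z,\zeta)$ and $(z,\zeta')$ is within $1/2$ of $1$. For $z\in S(I)$ we have $|1-z\overline{\zeta'}|\lesssim|I|$, and therefore
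$$|P_\gamma(f\chi_Q)(z)|\gtrsim|I|^{-2-\gamma}\int_Qf\,dA_\gamma.$$
Summing squares over all pieces of all boxes, and using Khintchine's inequality with random signs $\epsilon_Q$, we get
$$H_2\cE f\lesssim\Big(\sum_Q|P_\gamma(f\chi_Q)|^2\Big)^{1/2}\lesssim\mathbb E\,\Big|P_\gamma\Big(\sum_Q\epsilon_Qf\chi_Q\Big)\Big|.$$
The function $\sum_Q\epsilon_Qf\chi_Q$ has modulus $f$, so the triangle inequality in $X$ ends the proof.
\end{proof}

\begin{lemma}\label{averaging}
On a given grid, $\cE$ is bounded on $X$ and on $X'$ if and only if \eqref{local} and the two inequalities in {\rm(W)} hold. In that case \eqref{equiv} holds.
\end{lemma}

\begin{proof}
If $\cE$ is bounded on $X$, then
$$\|\chi_{W(I)}\|_X\int_{W(I)}f\,dA_\gamma\lesssim A_\gamma(W(I))\|f\|_X\qquad(f\ge0).$$
By duality $\|\chi_{W(I)}\|_X\|\chi_{W(I)}\|_{X'}\lesssim|I|^{2+\gamma}$, which is \eqref{local}. So we may assume \eqref{local} throughout.

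Write $[\lambda]=\|\lambda^p\|_{s,d}^{1/p}$ and $[\eta]_*=\|\eta^{p'}\|_{s^*,d^*}^{1/p'}$. Since $A_\gamma(W(I))\asymp d_I^{1/p}(d_I^*)^{1/p'}|I|$, Lemma \ref{FSlemma}(2) gives
\begin{equation}\label{dualseq}
[\lambda]\asymp\sup_{[\eta]_*\le1}\int_\D\lambda\eta\,dA_\gamma.
\end{equation}
On at least half of $I$ we have $\sigma_I^{s^*}\le2(d_I^*)^{s^*}$, and there $w_I\gtrsim d_I$ by \eqref{lower} and \eqref{local}. Lemma \ref{FSlemma}(1) and symmetry yield
\begin{equation}\label{free}
[\lambda]\lesssim\|\lambda\|_X,\qquad[\eta]_*\lesssim\|\eta\|_{X'}.
\end{equation}
By \eqref{seqnorm}, the inequalities in (W) are exactly the reverses of these. So they are equivalent to \eqref{equiv}.

If $\cE$ is bounded on $X'$, then for $g\ge0$
$$\int_\D\lambda g\,dA_\gamma=\int_\D\lambda\,\cE g\,dA_\gamma\lesssim[\lambda][\cE g]_*\lesssim[\lambda]\,\|\cE g\|_{X'}\lesssim[\lambda]\,\|g\|_{X'},$$
so $\|\lambda\|_X\lesssim[\lambda]$. Conversely, if the inequalities in (W) hold, then for $f\ge0$
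$$\int_\D\eta\,\cE f\,dA_\gamma=\int_\D\eta f\,dA_\gamma\lesssim\|f\|_X\|\eta\|_{X'}\lesssim\|f\|_X[\eta]_*.$$
By \eqref{dualseq}, $\|\cE f\|_X\lesssim[\cE f]\lesssim\|f\|_X$. The other halves of both implications are symmetric.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The last assertion was observed in Section 2.3.

\medskip\noindent{\bf Step 1.} Statement (b) implies (a).

We have $\int_\D|f|\,dA_\gamma\lesssim P_\gamma^+f$ everywhere, so $X\subset L^1(A_\gamma)$. Also $|P_\gamma f|\le P_\gamma^+f$.

\medskip\noindent{\bf Step 2.} Statement (a) implies (c).

Let $g\in X'$ be bounded and compactly supported. By Fubini's theorem, $\int f\,\overline{P_\gamma g}\,dA_\gamma=\int P_\gamma f\,\overline g\,dA_\gamma$ for $f\in X$, so $\|P_\gamma g\|_{X'}\lesssim\|g\|_{X'}$. Thus Lemma \ref{square} applies to both $X$ and $X'$, and $H_2\cE$ is bounded on both spaces, for every grid.

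Since $\cE f\le H_2\cE f$, Lemma \ref{averaging} gives \eqref{local}, (W) and \eqref{equiv}. Since $H_2\cE\chi_{W(I)}=\chi_{S(I)}$, we get \eqref{tail}, and (B) follows from Lemma \ref{box}. Finally, $\cE\lambda=\lambda$ and $(H_2\lambda)^p=H_{2/p}(\lambda^p)$. By \eqref{equiv}, $H_{2/p}$ is bounded for $\|\cdot\|_{s,d}$, and likewise $H_{2/p'}$ is bounded for $\|\cdot\|_{s^*,d^*}$. Theorem \ref{tree} gives (C).

\medskip\noindent{\bf Step 3.} Statement (c) implies (b).

Let $\cD$ be $\cD_1$ or $\cD_2$. By Lemmas \ref{box} and \ref{averaging}, $\cE$ is bounded on $X$ and $X'$, and \eqref{equiv} and \eqref{means} hold. Together with (C), this gives statement (d) of Theorem \ref{tree} for both $(s,d)$ and $(s^*,d^*)$. Hence $H_{1/p}$ is bounded for $\|\cdot\|_{s,d}$ and $H_{1/p'}$ for $\|\cdot\|_{s^*,d^*}$. By \eqref{equiv}, $H_1\cE$ is bounded on $X$ and on $X'$. By duality so is its adjoint $R_\cD$, which is given by
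$$(R_\cD f)_I=\frac1{A_\gamma(W(I))}\int_{S(I)}f\,dA_\gamma.$$
Any $z,\zeta\in\D$ lie in a common box $S(I)$ with $|I|\lesssim|1-z\overline\zeta|$. By \eqref{third},
$$\frac1{|1-z\overline\zeta|^{2+\gamma}}\lesssim\sum_{i=1}^2\sum_{I\in\cD_i}\frac{\chi_{S(I)}(z)\chi_{S(I)}(\zeta)}{A_\gamma(W(I))}.$$
Consequently, for $f,g\ge0$,
$$\int_\D g\,P_\gamma^+f\,dA_\gamma\lesssim\sum_{i=1}^2\int_\D R_{\cD_i}f\;R_{\cD_i}g\,dA_\gamma\lesssim\|f\|_X\|g\|_{X'},$$
and Proposition \ref{basic} gives (b).
\end{proof}

We can now say exactly when the duality theorem of \cite{ACP} survives the introduction of a weight.

\begin{corollary}\label{duality}
The space $X$ satisfies {\rm(B)}, {\rm(C)} and {\rm(W)} if and only if $X$ and $X'$ contain the constants and the map $g\mapsto\ell_g$, where
$$\ell_g(f)=\int_\D f\,\overline g\,dA_\gamma,$$
is an antilinear isomorphism from $AX'$ onto $(AX)^*$.
\end{corollary}

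\begin{proof}
If $1\in X\cap X'$, then both spaces embed continuously in $L^1(A_\gamma)$, so $AX$ and $AX'$ are closed. Also $k_z(\zeta)=(1-\zeta\overline z)^{-2-\gamma}$ belongs to $AX$, and
\begin{equation}\label{kernel}
\ell_h(k_z)=\overline{P_\gamma h(z)},\qquad h\in X'.
\end{equation}

Assume the three conditions. Condition (B) for $I=\T$ gives $1\in X\cap X'$. The map $g\mapsto\ell_g$ is bounded, and it is injective on $AX'$ by \eqref{kernel}. By the Hahn--Banach theorem and Proposition \ref{basic}, each $\ell\in(AX)^*$ is the restriction of some $\ell_h$ with $\|h\|_{X'}\lesssim\|\ell\|$. Put $g=P_\gamma h$, so that $g\in AX'$ and $\|g\|_{X'}\lesssim\|\ell\|$. The boundedness of $P_\gamma^+$ justifies Fubini's theorem, which gives $\ell(f)=\ell_h(P_\gamma f)=\ell_g(f)$ for $f\in AX$.

Conversely, assume the duality and let $h\in X'$. There is $g\in AX'$ with $\ell_g=\ell_h$ on $AX$ and $\|g\|_{X'}\lesssim\|h\|_{X'}$. By \eqref{kernel}, $P_\gamma h=P_\gamma g=g$. So $P_\gamma$ is bounded on $X'$, hence on $X$, and Theorem \ref{main} applies.
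\end{proof}

For classical B\'ekoll\'e--Bonami weights, the box condition determines the admissible range of $q$ up to its endpoints.

\begin{corollary}\label{range}
Let $w$ be any weight and let $\Omega\subset(1,\infty)$ be an open interval containing $p$. Then $P_\gamma$ is bounded on $L^q_p(w)$ for every $q\in\Omega$ if and only if $L^q_p(w)$ satisfies {\rm(B)} for every $q\in\Omega$.
\end{corollary}

\begin{proof}
Only the sufficiency needs proof. The case $q=p$ is clear, and by symmetry we may assume $q>p$. Take $q_1\in\Omega$ with $q_1>q$, and put $t=q_1/p>s$ and $t^*=q_1'/p'$. Below, $d_I$, $d_I^*$ and $V_I^*$ refer to the exponent $q$. We apply \eqref{local} for the exponents $q_1$ and $p$, and then \eqref{lower}:
\begin{align*}
\av{w_I^t}^{1/(tp)}\av{\sigma_I^{t^*}}^{1/(t^*p')}&\lesssim|I|^{1+\gamma}\lesssim d_I^{1/p}\av{\sigma_I^{t^*}}^{1/(t^*p')},\\
\av{w_I}^{1/p}\av{\sigma_I}^{1/p'}&\lesssim|I|^{1+\gamma}\lesssim\av{w_I}^{1/p}(d_I^*)^{1/p'}.
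\end{align*}
Hence $\av{w_I^t}^{1/t}\lesssim d_I$ and $\av{\sigma_I}\lesssim d_I^*$. Now (W) follows from Lemma \ref{embedding}, applied to $\{w_I/d_I\}$ with exponent $s$ and to $\{\sigma_I/d_I^*\}$ with exponent $s^*<1$ and $b_I=0$. Also $d_K^*\le\langle\sigma_K\rangle_K$ by Jensen's inequality. So, by \eqref{tail} for the exponent $p$,
$$\av{V_I^*}\lesssim\frac{\int_{S(I)}\sigma\,dA}{\int_{W(I)}\sigma\,dA}\lesssim1.$$
This gives (C) with $b_I=0$.
\end{proof}

We end by showing that (C) and (W) are both needed. Each part of the next theorem is stated for one ordering of $p$ and $q$; the other ordering follows by passing to $X'$. The two parts also show that the interval in Corollary \ref{range} must contain $p$ and must be open.

\begin{theorem}\label{negative}
Let $1<p<\infty$ and $\gamma>-1$.
\begin{enumerate}
\item There is a weight $w$ of bounded hyperbolic oscillation such that, for every $1<q<p$, the spaces $L^q_p(w)$ and $T^q_p(w)$ satisfy {\rm(B)} and {\rm(W)}, but $P_\gamma$ is bounded on neither of them.
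\item Let $p<q<\infty$, and let $\mathbf a=(a_{nk})_{n\ge k\ge0}$ be a triangular matrix with nonnegative entries and $\sum_na_{nk}^s\le1$ for all $k$. There is a weight $w$ such that $P_\gamma$ is bounded on $L^p_p(w)$ and on $T^q_p(w)$, the space $L^q_p(w)$ satisfies {\rm(B)} and {\rm(C)}, and
$$P_\gamma\text{ is bounded on }L^q_p(w)\iff\mathbf a\text{ is bounded on }\ell^s.$$
\end{enumerate}
\end{theorem}

\begin{proof}
{\bf The first weight.} Choose $t>1$ so that $\beta=(1+t)/2<4^{1+\gamma}$, and define $\alpha\in(-1,\gamma)$ by $4^{1+\alpha}=\beta$. Let $m_n(\xi)$ be $1,t,t,1$ according as the $n$-th digit in base $4$ of $\arg\xi/(2\pi)$ is $0,1,2,3$. The $m_n$ are independent and have mean $\beta$. Put $\rho_0=1$, $\rho_n=m_1\cdots m_n$, and
$$w(r\xi)=4^{-n\alpha}\rho_n(\xi)\qquad\text{for }4^{-n-1}<1-r\le4^{-n}.$$
The values of $\rho_n$ on two adjacent $4$-adic arcs of generation $n$ differ by a factor of at most $t$. This is clear for siblings. For other pairs it follows by induction, since the first and last children keep the value of their parent. Hence $w$ has bounded hyperbolic oscillation, and (W), \eqref{local} and \eqref{equiv} hold.

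Let $I$ belong to a grid, with $4^{-n-1}<|I|\le4^{-n}$. On $I$ we have
$$d_I\asymp\beta^{-n}\rho_n,\qquad d_I^*\asymp4^{-n\delta}\rho_n^{1-p'},\qquad\text{where }\delta=1+\gamma p'-\alpha(p'-1)>1+\gamma>0.$$
As $m_k\ge1$, it follows that $V_I^*\lesssim\sum_k4^{-k\delta}\lesssim1$. Moreover,
$$V_I\asymp Z_n\chi_I,\qquad Z_n=\sum_{k\ge0}\beta^{-k}m_{n+1}\cdots m_{n+k}.$$
On each $4$-adic arc of generation $n$, the function $Z_n$ has the same distribution as $Z_0$ has on $\T$. Since $s<1$, strict concavity gives $(1+t^s)/2<\beta^s$, and so
$$\int_\T Z_0^s\le\sum_{k\ge0}\Big(\frac{1+t^s}{2\beta^s}\Big)^k<\infty,\qquad\text{while}\qquad\int_\T Z_0=\sum_{k\ge0}1=\infty.$$
The arc $I$ is covered by two $4$-adic arcs of generation $n$, so the first estimate gives \eqref{means}, and (B) holds. By the second, $\int\Phi_\tau(Z_0)\to\infty$ as $\tau\to0$. Thus, for every $L$, the numbers $\tau_I$ of Remark \ref{explicit} are bounded below by a positive constant on all the $4$-adic arcs. Such a sequence is not Carleson. So (C) fails and, by Theorem \ref{main}, $P_\gamma$ is unbounded.

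\medskip\noindent{\bf The second weight.} Let $I_k=\{e^{2\pi ix}:0\le x<2^{-k}\}$ and $E_n=I_n\setminus I_{n+1}$. Define
$$\varphi_k=\sum_{n\ge k}a_{nk}\Big(\frac{|I_k|}{|E_n|}\Big)^{1/s}\chi_{E_n},\qquad w(r\xi)=v(r)\big(1+\varphi_k(\xi)\big)\quad\text{for }2^{-k-1}<1-r\le2^{-k}.$$
Then $\varphi_k$ is supported in $I_k$, $\|\varphi_k\|_s^s\le2^{-k}$, and $\sigma\le v$. For $\nu_k\ge0$ and $x_k=\nu_k2^{-k/s}$,
\begin{equation}\label{matrix}
\Big\|\sum_k\nu_k\varphi_k\Big\|_s=\|\mathbf ax\|_{\ell^s},\qquad\Big\|\sum_k\nu_k\chi_{I_k}\Big\|_s\asymp\|x\|_{\ell^s}.
\end{equation}
The second relation follows from $|E_n|^{1/s}\sum_{k\le n}\nu_k=2^{-1/s}\sum_{k\le n}2^{-(n-k)/s}x_k$ and Young's inequality.

Let $X=L^q_p(w)$, and let $I$ be an arc of length $2^{-k}$ in either grid. Then
$$w_I\asymp|I|^{1+\gamma}(1+\varphi_k)\chi_I,\qquad\sigma_I\lesssim|I|^{1+\gamma}\chi_I,\qquad\av{\varphi_k}\le\av{\varphi_k^s}^{1/s}\le1.$$
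With \eqref{lower}, this shows that $d_I$, $d_I^*$, $\av{w_I}$ and $\av{\sigma_I}$ are all comparable to $|I|^{1+\gamma}$. So the functions $V_I$ and $V_I^*$ are uniformly bounded, for $X$ and also for $T^q_p(w)$ and $T^p_p(w)=L^p_p(w)$. The last two spaces therefore satisfy \eqref{local}, \eqref{means} and (C), and $P_\gamma$ is bounded on them.

The space $X$ satisfies (C) and the second inequality in (W). It also satisfies (B), by \eqref{third} and the estimates
$$\|\chi_{S(I)}\|_X^p\lesssim\sum_{j\ge k}2^{-j(1+\gamma)}\big(|I|^{1/s}+2^{-j/s}\big)\lesssim|I|^{1+\gamma+1/s},\qquad\|\chi_{S(I)}\|_{X'}^{p'}\lesssim|I|^{1+\gamma+1/s^*}.$$
By Theorem \ref{main}, $P_\gamma$ is bounded on $X$ exactly when the first inequality in (W) holds, that is, when on both grids
\begin{equation}\label{last}
\Big\|\sum_k\varphi_k\sum_{|I|=2^{-k}}\mu_I\chi_I\Big\|_s\lesssim\Big\|\sum_I\mu_I\chi_I\Big\|_s.
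\end{equation}
Taking $\mu$ supported on the arcs $I_k\in\cD_1$ and using \eqref{matrix}, we see that \eqref{last} makes $\mathbf a$ bounded on $\ell^s$. Conversely, let $\mathbf a$ be bounded and let $\nu_k=\max_{|I|=2^{-k}}\mu_I$. By \eqref{matrix}, the left side of \eqref{last} is at most
$$\Big\|\sum_k\nu_k\varphi_k\Big\|_s\lesssim\Big(\sum_k\nu_k^s2^{-k}\Big)^{1/s}\le\Big(\sum_I\mu_I^s|I|\Big)^{1/s}\le\Big\|\sum_I\mu_I\chi_I\Big\|_s,$$
where the last inequality uses $s>1$.
\end{proof}

\begin{remark}
Let $a_{nk}=1$ if $n$ is the least power of $2$ with $n\ge k$, and $a_{nk}=0$ otherwise. The rows contain arbitrarily many ones, so $\mathbf a$ is unbounded on $\ell^s$ and $P_\gamma$ is unbounded on $L^q_p(w)$. Each $\varphi_k$ is a multiple of the indicator of an arc not longer than $E_k$. Move that arc into $E_k$. The new functions $\varphi_k$ have disjoint supports, so \eqref{last} holds, and the proof above shows that $P_\gamma$ is bounded for the new weight. The two weights have the same distribution on every box $W(I)$, $I\in\cD_1$. Hence no condition on these distributions can characterize boundedness on $L^q_p(w)$ when $p\ne q$.
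\end{remark}

\end{document}
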